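# The smoothness threshold for caustics in inverse magnetic billiards is 7/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasiorek's KAM theorem gives invariant circles near the boundary for inverse magnetic billiards in C⁶ convex tables. We prove that C^{3,α} suffices for every α > 1/2, and that C^{3,1/2} does not. For ordinary billiards, the same method lowers the known sufficient smoothness for caustics from C⁶ to C^{4,α}, α > 0. We also exclude invariant circles near the boundary in the intermediate curvature regime, which Gasiorek left open.

## 1. Introduction

Let Ω be a bounded convex plane domain. Its boundary Γ(s) is parametrized counterclockwise by arc length. It has length L, tangent angle τ, curvature κ = τ′ > 0 and radius of curvature ρ = 1/κ.

In the *inverse magnetic billiard*, a particle moves along straight lines inside Ω and along counterclockwise circular arcs of radius μ outside. The return map T sends the position and angle (s,θ) at one entry to those at the next. It preserves sin θ ds dθ. An *invariant circle* is a noncontractible Jordan curve in {0 < θ < π} that T maps onto itself.

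There are three grazing regimes:

- (I) θ near 0 and μ < ρ_min;
- (II) θ near 0 and μ > ρ_max;
- (III) θ near π and μ arbitrary.

Put b = 1/μ in (I) and (II), and b = −1/μ in (III).

### Previous results

The main theorem of Gasiorek [G, Theorem 3] states that, for ∂Ω ∈ C⁶, each regime has invariant circles with small Diophantine rotation numbers. To my knowledge it has not been improved. For ρ_min < μ < ρ_max, that paper reports numerical absence of circles near θ = 0 and leaves the proof open. The theorem follows Berglund and Kunz [BK], who treated magnetic billiards.

For ordinary billiards, Lazutkin [L] constructed caustics using 553 derivatives, and Douady [D] reduced this to six; see the account in [BG]. The classical obstructions are a zero of the curvature (Mather [M]) and a jump of the curvature (Hubacher [Hu]).

### New results

We use the constant type condition
$$\operatorname{dist}(p\nu,\mathbb Z)\ge\gamma/p\qquad(p=1,2,\dots).\tag{1}$$
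It depends only on ν mod 1, and for small γ it has uncountably many solutions. Put J(k) = |k(1 − k/b)|.

**Theorem A.** *Let ∂Ω ∈ C^{3,α} with 1/2 < α < 1, and fix one of the regimes (I)–(III). There is a set 𝒩 ⊂ ℕ of density one with the following property.*

*For every γ > 0, every sufficiently large n ∈ 𝒩 and every ν ∈ [n,n+1] satisfying (1), T has an invariant circle on which it is C¹ conjugate to the rotation by ±1/ν. On this circle the grazing angle (θ or π − θ) equals*
$$\frac{J(\kappa(s))^{1/3}}{2\nu}\int_0^LJ(\kappa)^{2/3}\,ds+O(\nu^{-2}).\tag{2}$$
*The corresponding chords envelop a closed C² caustic of positive curvature inside Ω. If ∂Ω ∈ C^{3,1}, one can take 𝒩 = ℕ.*

By regime (III), such a billiard is nonergodic for every μ.

**Theorem B (sharpness).** *Let μ ∉ ℤ, and fix a regime that applies to the unit disc. There are C^{3,1/2} tables, arbitrarily C³-close to the unit disc, for which a neighbourhood of the corresponding boundary of the phase annulus contains no invariant circle.*

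By scaling, there are counterexamples for every μ in every regime.

**Theorem C (ordinary billiards).** *For the ordinary billiard in a C^{4,α} table with κ > 0 and 0 < α < 1, the conclusions of Theorem A hold with J(k) = k and 𝒩 = ℕ. There are C^{3,1/2} tables with κ > 0 that have no invariant circle in a neighbourhood of θ = 0.*

**Theorem D (intermediate regime).** *Let ∂Ω ∈ C² and ρ_min < μ < ρ_max. For some θ₀ > 0, the inverse magnetic billiard has no invariant circle contained in {θ < θ₀}.*

The circles constructed here have rotation numbers of constant type, and I do not claim that they fill a set of positive measure. The borderline values μ = ρ_min and μ = ρ_max are not treated near θ = 0. For ordinary billiards, Theorem C only places the threshold in [7/2, 4].

### Method

An orbit with about ν chords per turn resonates with the Fourier modes of κ near the multiples of ν. Above smoothness 7/2, these resonances are small on average over ν. To use this, we prove a translated curve theorem whose main hypothesis is of L² type.

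The coordinates of §2 refine Lazutkin's. Section 3 adapts Herman's fixed point proof [H] of Rüssmann's translated curve theorem, and uses analytic smoothing in the manner of Moser. The counterexample is inspired by the Hardy–Littlewood series [Z, Ch. V].

We write **e**(t) = e^{2πit} and Δ²xₙ = xₙ₊₁ − 2xₙ + xₙ₋₁. Auxiliary notation is local to each section.

## 2. The map near the boundary

In this section ∂Ω ∈ C^{3,α} with 0 < α < 1. In regime (III) we reflect the plane. Then in every regime θ is near 0, the arcs have signed curvature b, and κ ≠ b everywhere. Negative θ denotes an outward direction.

### 2.1. Coordinates

Let φ(s,s′) be the argument of (Γ(s′) − Γ(s))/(s′ − s). Let D(s,s′) be the chord length, with the sign of s′ − s. The curve of constant curvature c ∈ {0,b} through (s,θ) passes through a nearby point Γ(s′) ≠ Γ(s) exactly when
$$\theta=\phi(s,s')-\tau(s)-\arcsin\big(cD(s,s')/2\big).$$
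The s′-derivative of the right side is (κ − c)/2 ≠ 0 on the diagonal. Exchanging the two intersection points therefore defines a C² involution
$$I_c(s,\theta)=\Big(s+\frac{2\theta}{\kappa(s)-c},\,-\theta\Big)+O(\theta^2).\tag{3}$$
It preserves sin θ ds∧dθ, which is a multiple of the pullback of the area form on lines (c = 0) or on centres of circles (c = b).

A nearly tangent Larmor circle has no further intersection with ∂Ω. By compactness, it suffices to check that a tangent circle meets ∂Ω only once. This is clear for b < 0.

For b > 0, parametrize ∂Ω by the tangent angle t. Let D_t be the closed disc of radius μ tangent at t from the inner side. At the outer normal corresponding to t′, the support function of Ω minus that of D_t equals
$$\int_t^{t'}(\rho(u)-\mu)\sin(t'-u)\,du.\tag{4}$$
In (I) and (II) this has a strict constant sign for 0 < |t′ − t| ≤ π, which proves the claim.

Hence T = I_b I₀ for small θ ≥ 0. For a curvature value k put
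$$q(k)=\frac kb,\qquad a(k)=\frac2{k(1-q)},\qquad \ell(k)=\frac{\operatorname{sgn}(a)\,J(k)^{2/3}}{\int_0^LJ(\kappa)^{2/3}ds}.$$
By (3), T moves s by a(κ)θ + O(θ²). Let Λ be a primitive of ℓ(κ(s)), and let S = Λ⁻¹. For the chord with endpoints s⁻, s⁺ define
$$x=\frac1{s^+-s^-}\int_{s^-}^{s^+}\Lambda(s)\,ds,\qquad v=x\circ T-x.$$
Taking the mean of Λ, rather than a point value, will gain one derivative.

We have x = Λ(s) + O(θ) and v = ℓaθ + O(θ²), with ℓa > 0. So (x mod 1, v) are C² coordinates on a collar, and
$$T(x,v)=(x+v,\ v+G(x,v)).$$

**Lemma 1.** *On a C^∞ arc with κ ≠ 0, b, one has G = O(v⁴).*

*Proof.* Write T(s,θ) = (s + a₁(s)θ + O(θ²), θ + a₂(s)θ² + O(θ³)), where a₁ = a(κ). Invariance of sin θ ds∧dθ gives 3a₂ = −a₁′. Thus |a₁|^{1/3}θ changes by O(θ³) under T.

Now v is a constant multiple of |a₁|^{1/3}θ, plus θ² times a smooth function. Hence x∘T − 2x + x∘T⁻¹ = O(θ³).

This function is I₀-invariant, because x∘I₀ = x and I₀TI₀ = T⁻¹. By (3), its θ³ coefficient vanishes. ∎

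### 2.2. The contribution of the rough part

For a function f, let A_j be its mean over the interval of centre j and length |1 − q|. Let B_j be its mean over the interval of centre j + 1/2 and length |q|. Define
$$\mathcal D_qf=B_0+B_{-1}-2A_0-\frac{1+q}6\,(A_1-2A_0+A_{-1}).$$
This functional kills constants and odd functions. It also kills t², since
$$\tfrac12+\tfrac16\big(q^2-(1-q)^2\big)-\tfrac13(1+q)=0.$$
So **𝒟_q kills all cubic polynomials**. Direct calculation gives
$$\mathcal D_q\mathbf e=-\frac{2\sin\pi q}{\pi q(1-q)}.\tag{5}$$

Fix x̄ and a small ε > 0. Put s̄ = S(x̄), k = κ(s̄) and k₁ = κ′(s̄). Define R by R(0) = R′(0) = 0 and
$$R''(\sigma)=\kappa(\bar s+\varepsilon\sigma)-k-\varepsilon k_1\sigma.$$
On bounded intervals, R = O(ε^{1+α}) in C^{3,α}.

**Proposition 2.** *Let g(X,V) = ε⁻¹G(x̄ + εX, εV) for |X| ≤ 3 and 1/2 ≤ V ≤ 2. Uniformly in x̄, we have g = O(ε^{1+α}) in C^{3,α}, and*
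$$g(X,V)=\ell a\,\mathcal D_q\Big[t\mapsto R'\Big(\frac{X+V+Vt}{\ell}\Big)\Big]+\text{error},\tag{6}$$
*where ℓ, a, q are evaluated at k. The error is O(ε^{1+2α}) in C³ and O(ε^{2+α}) in C⁰.*

*Proof.* **Rescaling.** In the Frenet frame at s̄, write Γ(s̄ + εσ) = (εy₁(σ), ε²y₂(σ)). Define y₃ by y₃(0) = 0 and y₃′ = ε⁻¹(Λ(s̄ + εσ) − x̄).

Let y_* be the same triple for the model arc with curvature k + k₁(s − s̄), using the same function ℓ. It is smooth in (σ,ε,k,k₁), and equals (σ, kσ²/2, ℓσ²/2) at ε = 0. Integrating the Frenet equations and y₃″ = ℓ(κ) gives
$$y-y_*=(0,\ R,\ \ell'(k)R)+O(\varepsilon^{2+\alpha})\quad\text{in }C^{3,\alpha}.\tag{7}$$

**The orbit equations.** Consider three consecutive chords j = −1, 0, 1, with endpoints s_j^± = s̄ + εσ_j^± and directions φ_j. They are joined by Larmor arcs exactly when, for j = −1, 0,
$$\phi_j+\phi_{j+1}=2\phi(s_j^+,s_{j+1}^-),\qquad 2\sin\frac{\phi_{j+1}-\phi_j}2=bD(s_j^+,s_{j+1}^-).\tag{8}$$
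Let X_j be the difference quotient of y₃ between σ_j^− and σ_j^+. We add the equations X₋₁ = X and X₀ = X + V. Then g = Δ²X₀.

After dividing (8) by ε, these six equations are smooth in ε, k, k₁, X, V, the six unknowns **σ** = (σ_j^±), and the vector
$$\mathbf r=\big((y-y_*)(\sigma_j^\pm)\big)\in\mathbb R^{18},$$
as long as consecutive endpoints are distinct. No derivative of y − y_* occurs.

Treat **r** for the moment as an independent parameter. At ε = 0 and **r** = 0 the system is linear, with the unique solution
$$\boldsymbol\sigma^0:\qquad \sigma_j^\pm=\ell^{-1}\Big(X+V\big(1+j\pm\tfrac{1-q}2\big)\Big).\tag{9}$$
Consecutive endpoints are distinct because q ≠ 0, 1. The implicit function theorem gives **σ** and g as smooth functions of the parameters. By Lemma 1, g at **r** = 0 is O(ε³), together with all its (X,V)-derivatives.

Now substitute the actual function **r**(**σ**), which is O(ε^{1+α}) in C^{3,α}. A second application of the implicit function theorem gives
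$$\boldsymbol\sigma=\boldsymbol\sigma^0+O(\varepsilon),\qquad g=\partial_{\mathbf r}g\big|_{\varepsilon=0,\mathbf r=0}\cdot\mathbf r(\boldsymbol\sigma)+O(\varepsilon^{2+\alpha})\quad\text{in }C^{3,\alpha}.\tag{10}$$
Replacing **r**(**σ**) by **r**(**σ**⁰) costs O(ε^{1+α}·ε^α) in C³ and O(ε^{2+α}) in C⁰.

**The linear term.** By (7), we may compute it at ε = 0 with y = (σ, kσ²/2 + R, ℓσ²/2 + ℓ′R). Write σ_j^± = m_j ± w_j. Let A_j be the mean of R′ between σ_j^− and σ_j^+, and B_j its mean between σ_j^+ and σ_{j+1}^−.

The j-th chord has slope km_j + A_j, so (8) becomes
$$k(w_{j+1}-w_j)=2B_j-A_j-A_{j+1},$$
$$(1-q)(m_{j+1}-m_j)=w_j+w_{j+1}+(A_{j+1}-A_j)/b.$$
Eliminating the w_j gives
$$\Delta^2m_0=a(B_0+B_{-1}-2A_0)-k^{-1}\Delta^2A_0.$$
Finally, X_j = ℓm_j + ℓ′A_j, and
$$\frac{\ell'}{\ell}-\frac1k=\frac{2(1-2q)}{3k(1-q)}-\frac1k=-\frac{a(1+q)}6.$$
Evaluating at (9) gives (6). ∎

## 3. A translated curve theorem on a long circle

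Fix 0 < β < 1 and γ > 0. Let ν ≥ 2 satisfy (1), and put 𝕋_ν = ℝ/νℤ. **Constants in this section depend only on β and γ.**

Let ⟨u⟩ denote the mean of u, and put ‖u‖₂ = ⟨|u|²⟩^{1/2} and u₊ = u(· + 1). We write u = Σ û_m **e**(ζX) with ζ = m/ν, and d_m = dist(m, νℤ).

Hölder norms are the usual ones on ℝ. The Nikolskii space B^{j,β} has norm
$$\sum_{i\le j}\|u^{(i)}\|_2+\sup_{0<t\le1}t^{-\beta}\|u^{(j)}(\cdot+t)-u^{(j)}\|_2.$$
The following standard facts hold uniformly in ν.

- The spaces C^{j,β} and H^{j+β} embed in B^{j,β}. Multiplication C^{j,β} × B^{j,β} → B^{j,β} is bounded.
- For P ≥ 1, the modes |ζ| > P of u have L² norm ≲ P^{−j−β}‖u‖_{B^{j,β}}.
- For j ≥ 1, composition with a circle diffeomorphism ξ is bounded on B^{j,β}, provided 1/2 ≤ ξ′ ≤ 2 and ξ′ is bounded in C^{j−1,β}.

The last fact follows from the chain rule and the equivalent B^{0,β} norm
$$\|u\|_2+\sup_{0<t\le1}t^{-\beta}\inf_{u=u_1+u_2}\big(\|u_1\|_2+t\|u_2'\|_2\big).$$

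**Lemma 3.** *Let A be sufficiently small in C^{1,β}. Let η ∈ B^{1,β}, let z̄ ∈ ℝ, and let Π be a probability measure on 𝕋_ν. There is a unique pair (z,λ), with z continuous and λ constant, such that*
$$\nu\,(z_+-e^{A/\nu}z)=\eta+\lambda,\qquad \int z\,d\Pi=\bar z.$$
*It satisfies ‖z‖_{C^{0,β}} + |λ| ≲ ‖η‖_{B^{1,β}} + |z̄|.*

*Proof.* **Constant coefficients.** For P ≥ 1,
$$\sum_{0<|m|\le P\nu}d_m^{-2}\lesssim1+\sum_{1\le p\le P+1}\operatorname{dist}(p\nu,\mathbb Z)^{-2}\lesssim P^2.$$
The first inequality groups the m by the nearest multiple pν. The second holds because the points pν mod 1, 0 ≤ p ≤ P + 1, are γ/(P+1)-separated.

For holomorphic u, let ‖u‖_{∞,ϱ} be its supremum on the strip |Im X| < ϱ, and let ‖u‖_{2,ϱ} = sup_{|y|<ϱ} ‖u(· + iy)‖₂. For real c with |c| ≤ 1 we have ν|**e**(m/ν) − e^{c/ν}| ≳ d_m.

So if ⟨u⟩ = 0, Cauchy–Schwarz shows that the mean zero solution of ν(Z₊ − e^{c/ν}Z) = u satisfies
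$$\|Z\|_{\infty,\varrho}\lesssim\Big(\sum_{m\ne0}e^{-4\pi|\zeta|\varrho}d_m^{-2}\Big)^{1/2}\|u\|_{2,2\varrho}\lesssim\varrho^{-1}\|u\|_{2,2\varrho}\qquad(\varrho\le2).\tag{11}$$

**Truncated coefficients.** For j ≥ 0, let A_j and η_j be the truncations to |ζ| ≤ 2^j, and put A₋₁ = η₋₁ = 0. Put ϱ_j = 2^{−j} and c = ⟨A⟩. Then
$$\|\eta_j-\eta_{j-1}\|_{2,4\varrho_j}\lesssim2^{-j(1+\beta)}\|\eta\|_{B^{1,\beta}},$$
and likewise for A.

Let u_j be the mean zero solution of ν((u_j)₊ − u_j) = A_j − c. Apply (11) to the successive differences. It follows that u_j, and hence A_j/ν, is uniformly bounded on |Im X| < 2ϱ_j. Also u_j converges uniformly on ℝ to some u.

Put L_j z = ν(z₊ − e^{A_j/ν}z). Then
$$L_j(e^{u_j}Z)=e^{(u_j)_+}\,\nu\,(Z_+-e^{c/\nu}Z).$$
Given a right side ω, choose λ so that e^{−(u_j)₊}(ω + λ) has mean zero. By (11), the equation L_j z = ω + λ has a solution with
$$\|z\|_{\infty,\varrho_j}+|\lambda|\lesssim2^j\|\omega\|_{2,2\varrho_j}.$$

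**Iteration.** Start from z₋₁ = 0 and λ₋₁ = 0, and solve L_j z_j = η_j + λ_j successively. The increment z_j − z_{j−1} solves the preceding problem with
$$\omega=\eta_j-\eta_{j-1}+\nu\big(e^{A_j/\nu}-e^{A_{j-1}/\nu}\big)z_{j-1}.$$
Therefore
$$\|z_j-z_{j-1}\|_{\infty,\varrho_j}+|\lambda_j-\lambda_{j-1}|\lesssim2^{-j\beta}\big(\|\eta\|_{B^{1,\beta}}+\|z_{j-1}\|_{\infty,\varrho_{j-1}}\big).$$
Since Σ2^{−jβ} < ∞, the right side is ≲ 2^{−jβ}‖η‖_{B^{1,β}}. By Cauchy's estimates, the limit is a solution satisfying the required C^{0,β} bound.

**Normalization and uniqueness.** Apply this construction to η = ν(e^{A/ν} − 1) and add 1. The result solves the equation with η = 0 and is C^{0,β}-close to 1. Adding a multiple of it achieves the normalization.

Suppose z solves the equation with η = 0, and Z = e^{−u}z has mean zero. Then ν(Z₊ − e^{c/ν}Z) = λe^{−u₊}. Taking means gives λ = 0, and then Z = 0. So the solutions with η = 0 form a line, and uniqueness follows. ∎

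Define
$$\|h_0\|_*=\inf\Big\{\|W\|_{B^{4,\beta}}+\|W\|_{C^{2,\beta}}+\|H\|_{B^{3,\beta}}\ :\ h_0=W_+-W+\nu^{-1}H\Big\}.$$

**Proposition 4.** *There is δ = δ(β,γ) > 0 with the following property. On 𝕋_ν × [−1,1] let*
$$h(X,Y)=h_0(X)+\nu^{-1}r(X,Y),\qquad \|h_0\|_*+\|r\|_{C^{3,\beta}}<\delta.$$
*Then there is ψ with ‖ψ‖_{C^{2,β}} ≤ 1 whose graph is sent to a vertical translate of itself by*
$$(X,Y)\mapsto(X+1+Y/\nu,\ Y+h(X,Y)).$$
*The map f(X) = X + 1 + ψ(X)/ν is C¹ conjugate to X ↦ X + 1.*

*Proof.* Choose W and H with the sum of their norms less than δ, and put w = W″ − W. We need to make
$$E=\nu(\psi\circ f-\psi)-\nu h_0-r$$
constant. Here and below, r and its derivatives are evaluated at (X,ψ(X)).

**An identity.** Suppose ‖ψ‖_{C^{2,β}} ≤ √δ. Define A, B and 𝓛 by
$$e^{A/\nu}=f'^{-2}\Big(1+\frac{r_Y-\psi'\circ f}{\nu}\Big),\qquad B=\nu(e^{A/\nu}-1),\qquad \mathcal Lz=\nu(z\circ f-e^{A/\nu}z).$$
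Then A and B are O(√δ) in C^{1,β}. With r₂ = r_XX + 2r_XY ψ′ + r_YY ψ′², we have
$$f'^{-2}E''=\mathcal L\psi''-f'^{-2}(\nu h_0''+r_2),\qquad E=\mathcal L\psi+B\psi-\nu h_0-r.$$
Subtract, and use ν(h₀″ − h₀) = ν(w₊ − w) + H″ − H. This gives
$$f'^{-2}E''-E=\mathcal L(\psi''-\psi-w)-\eta,\tag{12}$$
where
$$\eta=B(w+\psi)-\psi\int_0^1w'\big(X+1+t\psi/\nu\big)\,dt+H''-H+\nu(f'^{-2}-1)h_0''+f'^{-2}r_2-r.$$
The function η does not involve ψ″. By the facts listed above, ‖η‖_{B^{1,β}} ≲ δ.

**The fixed point.** Let 𝒦 be the set of pairs (ψ,u) with ‖ψ‖_{C^{2,β}} ≤ √δ and ‖u‖_{C^{0,β}} ≤ 1/4. It is convex, and compact in C² × C⁰. For such a pair,
$$\xi(t)=\langle e^u\rangle^{-1}\int_0^te^u$$
is a diffeomorphism of 𝕋_ν with 1/2 ≤ ξ′ ≤ 2. Define a new pair (ψ̃,ũ) by
$$\nu(\tilde u_+-\tilde u)=\nu\log f'\circ\xi+\lambda_1,\qquad\langle\tilde u\rangle=0,$$
$$\nu(z_+-e^{A\circ\xi/\nu}z)=\eta\circ\xi+\lambda_2,\qquad \tilde\psi''-\tilde\psi=w+z\circ\xi^{-1},\qquad\langle\tilde\psi\circ\xi\rangle=0.$$

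The operator (1 − ∂²)⁻¹ is convolution with the probability density e^{−|X|}/2. So the last condition has the form ∫z dΠ = z̄, with Π a probability measure and |z̄| ≤ ‖w‖_∞.

Lemma 3 shows that the new pair is uniquely defined, with ‖ũ‖_{C^{0,β}} ≲ √δ and ‖ψ̃‖_{C^{2,β}} ≲ δ. For small δ it lies in 𝒦.

This self-map of 𝒦 is continuous. Along a convergent sequence the coefficients converge uniformly and the solutions are precompact. Every limit point solves the limiting problem, whose solution is unique. Schauder's theorem gives a fixed point.

**Conclusion.** At the fixed point, ξ′₊ = e^{λ₁/ν}(f∘ξ)′. Integrating over a period gives λ₁ = 0, so ξ₊ − f∘ξ is constant. Its mean is −⟨ψ∘ξ⟩/ν = 0. Thus f∘ξ = ξ₊.

Now (12) reads f′⁻²E″ − E = λ₂, that is, (E + λ₂)″ = f′²(E + λ₂). The maximum principle gives E = −λ₂. ∎

## 4. Proof of Theorem A

Fix 0 < β < α − 1/2. Put X = νx and v = ν⁻¹ + ν⁻²Y. Then T has the form in Proposition 4, with
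$$h(X,Y)=\nu^2G(X/\nu,\ \nu^{-1}+\nu^{-2}Y).$$

Let F = κ′∘S. It is 1-periodic and α-Hölder, so
$$\sum_{K\le|m|<2K}|\hat F_m|^2\lesssim K^{-2\alpha}.\tag{13}$$
Define a function Ψ = Ψ_ν on 𝕋_ν by
$$\Psi=\partial^2(1+\partial)^{-5}\big[F(\cdot/\nu)\big].$$
The operator (1 + ∂)⁻¹ is convolution with e^{−X}1_{X>0} and gains one derivative. The operator ∂(1 + ∂)⁻¹ = 1 − (1 + ∂)⁻¹ sends F(·/ν) to a function of C^{0,α} norm O(ν^{−α}). Hence ‖Ψ‖_{C^{3,α}} ≲ ν^{−α}.

**Lemma 5.** *For large ν, we have h = h₀(X) + ν⁻¹r(X,Y) with*
$$\|h_0\|_*\lesssim\|\Psi\|_*,\qquad\|r\|_{C^{3,\beta}}\lesssim\nu^{1-2\alpha+\beta}.$$

*Proof.* Apply Proposition 2 with ε = 1/ν, and put X̄ = νx̄. Since h(X̄ + X, Y) = νg(X, 1 + Y/ν), we get
$$\|h\|_{C^{3,\alpha}}\lesssim\nu^{-\alpha},\qquad\|h(X,Y)-h(X,0)\|_{C^3}\lesssim\nu^{-2\alpha}.$$

**Frozen coefficients.** The mean of a derivative is a difference quotient. So there are smooth functions c_i(k) and t_i(k) such that, for every Φ,
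$$\frac a\ell\,\mathcal D_q[t\mapsto\Phi'(1+t)]=\sum_{i=1}^6c_i\,\Phi(t_i).$$
This expression kills polynomials of degree at most four.

Take Φ(X) = νℓ³R(X/ℓ). Since S(x̄ + X/ν) = s̄ + X/(νℓ) + O(ν⁻²),
$$\Phi'''(X)=F(\bar x+X/\nu)-F(\bar x)+O(\nu^{-2\alpha}).$$
Let U be any function on ℝ with U‴ = F(·/ν). By (6),
$$h(X,0)=\sum_ic_i(k)\,U(X+t_i(k))+O(\nu^{-2\alpha})\quad\text{in }C^3[\bar X-1,\bar X+1].\tag{14}$$

As distributions, (U − Ψ)^{(5)} = ((1 + ∂)⁵ − ∂⁵)Ψ. Integrate five times from X and discard the resulting quartic polynomial. The sum in (14) becomes
$$\sum_ic_i\Big[\Psi(X+t_i)+t_i\int_0^1P\big((1-u)t_i\big)\Psi(X+ut_i)\,du\Big],\qquad P(t)=\sum_{j=1}^5\binom5j\frac{t^{j-1}}{(j-1)!}.\tag{15}$$

**Definition of h₀.** Let k̃(X) be the convolution of κ(S(X/ν)) with a fixed smooth, compactly supported probability density. On [X̄ − 1, X̄ + 1], we have k̃ − k = O(1/ν) in every C^j norm. Define h₀(X) by (15), with k replaced by k̃(X).

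The bound on Ψ shows that this replacement costs O(ν^{−2α}) in C³. Thus r = ν(h − h₀) is O(ν^{1−2α}) in C³ and O(ν^{1−α}) in C^{3,α}. Interpolation gives the stated bound on r.

**The norm of h₀.** The function h₀ is a superposition, of bounded total mass, of functions
$$\mathcal S\Psi(X)=c(X)\,\Psi(X+t(X)).$$
Here c and t are bounded and ν-periodic, and each of their derivatives is O(1/ν). The operator 𝒮 is bounded on the three spaces in the definition of ‖·‖_*. Moreover,
$$\big((\mathcal SW)_+-\mathcal S(W_+)\big)(X)=\int_0^1\frac{d}{du}\Big[c(X+u)\,W\big(X+1+t(X+u)\big)\Big]du.$$
This has B^{3,β} norm ≲ ν⁻¹‖W‖_{B^{4,β}}, so it can be absorbed into the term ν⁻¹H. Hence ‖𝒮Ψ‖_* ≲ ‖Ψ‖_*. ∎

**Lemma 6.** *Put εₙ = sup{‖Ψ_ν‖_* : n ≤ ν ≤ n+1}. Then*
$$\frac1N\sum_{N\le n<2N}\varepsilon_n\lesssim N^{1/2-\alpha}\log N.$$
*If ∂Ω ∈ C^{3,1}, then εₙ → 0.*

*Proof.* We have |Ψ̂_m| ≲ ζ²(1 + |ζ|)⁻⁵|F̂_m|. Assign the modes with |m| > ν/2 and d_m ≤ |ζ| to ν⁻¹H. Assign all other nonzero modes to W₊ − W, so that for these |Ŵ_m| ≲ ν d_m⁻¹|Ψ̂_m|.

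By (13), the modes with |m| ≤ ν/2 contribute
$$\lesssim\nu^{-1}\sum_{|m|\le\nu/2}|m\hat F_m|\lesssim\nu^{1/2-\alpha}.$$
For the other modes, bound the Nikolskii norms by Sobolev norms, and the Hölder norm by a weighted sum of the absolute values of the coefficients. We obtain ‖Ψ‖_* ≲ ν^{1/2−α} + Σ₁^{1/2} + Σ₂, where
$$\Sigma_1=\sum_{|m|>\nu/2}\frac{|\zeta|^{2\beta}\,|m\hat F_m|^2}{(d_m+|\zeta|)^2},\qquad \Sigma_2=\sum_{|m|>\nu/2}\frac{|\zeta|^{\beta-2}\,|m\hat F_m|}{d_m+|\zeta|}.$$

Choose arbitrary νₙ ∈ [n,n+1] for N ≤ n < 2N. Fix m, and consider only those n with |m| > νₙ/2. For D ≥ |m|/N, we claim that
$$\#\{n:\ d_m(\nu_n)\le D\}\lesssim D.$$
Indeed, d_m = |m − pνₙ| for some integer p with |p| ≍ |m|/N. There are O(|m|/N) such p. Each allows at most 2 + 2D/|p| ≲ DN/|m| values of n.

Summing over dyadic D, and using d_m ≤ N, gives
$$\sum_n(d_m+|\zeta|)^{-2}\lesssim N/|m|,\qquad\sum_n(d_m+|\zeta|)^{-1}\lesssim\log N.$$
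By (13) and β < α − 1/2, the averages over n therefore satisfy
$$\operatorname{avg}\Sigma_1\lesssim N^{-2\beta}\sum_{|m|>N/2}|m|^{1+2\beta}|\hat F_m|^2\lesssim N^{1-2\alpha},$$
$$\operatorname{avg}\Sigma_2\lesssim\log N\sum_{|m|>N/2}|\hat F_m|\lesssim N^{1/2-\alpha}\log N.$$
This proves the first assertion.

If F is Lipschitz, then Σ|mF̂_m|² < ∞. Both Σ₁ and, by Cauchy–Schwarz, Σ₂² are bounded by a constant times the tail |m| > ν/2 of this series. So εₙ → 0. ∎

**The invariant circles.** Let 𝒩 = {n : εₙ ≤ n^{−(2α−1)/4}}. By Lemma 6 and Markov's inequality, 𝒩 has density one. In the C^{3,1} case let 𝒩 = ℕ.

By Lemma 5, Proposition 4 applies to all ν in the statement of the theorem. It gives a graph that T sends to a vertical translate of itself. Since T fixes the boundary pointwise and preserves area, the regions below these two graphs have equal area. So the translation is zero.

On this invariant circle, ℓaθ + O(θ²) = v = ν⁻¹ + O(ν⁻²). This is (2).

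**The caustics.** Use the local coordinates of Proposition 2 with ε = 1/ν. Along the circle, V = 1 + O(ε) in C² as a function of X. By (9) and (10), the chord is the line y₂ = py₁ − p^*, where
$$p=\frac{kX}\ell+O(\varepsilon),\qquad p^*=\frac{kX^2}{2\ell^2}+\text{const}+O(\varepsilon)\qquad\text{in }C^2.$$
Thus d²p^*/dp² = 1/k + O(ε) > 0. Locally the envelope is the graph of the Legendre transform of p^*(p), so it is C² with positive curvature.

The envelope touches each chord at y₁ = X/ℓ + O(ε), near its midpoint, so it lies inside Ω. The chord direction turns monotonically once around, so the envelope is closed and convex. ∎

## 5. Proof of Theorem B

We keep the conventions of §2. In regime (III) the final table is the mirror image of the one constructed here.

We use two classical estimates for real sequences pₙ on an interval of length M; see [GK, Ch. 2].

- **Kusmin–Landau.** If pₙ₊₁ − pₙ is monotone and stays in [j + δ, j + 1 − δ] for an integer j, then Σ**e**(pₙ) = O(1/δ).
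- **Van der Corput.** If Δ²pₙ ≍ δ, then Σ**e**(pₙ) = O(Mδ^{1/2} + δ^{−1/2}).

The second follows from the first by removing the terms whose differences lie within √δ of an integer. It is trivial for δ ≥ 1/4.

### The table

Let χ be smooth, equal to 0 on (−∞,0] and to 1 on [1,∞). For parameters λ ≥ 1 and s° > 0, put Q = e^{πλ} and
$$U(s)=\chi(s-s^\circ)\,e^{-5\lambda s/2}\cos\big(2\pi e^{\lambda s}\big),\qquad\tau(s)=s+\sum_{j\in\mathbb Z}U(s+\pi j).$$

On [0,π], the j-th term vanishes unless π(j+1) > s°. Its i-th derivative is O_λ(Q^{j(i−5/2)}) for i ≤ 3. Splitting the sum where Q^j ≈ |s − s′|⁻¹ shows that τ″ is 1/2-Hölder. Also κ = τ′ → 1 in C¹ as s° → ∞.

Since τ(s + π) = τ(s) + π, the curve Γ = ∫e^{iτ}ds closes up. It bounds a convex C^{3,1/2} table that is C³-close to the unit disc.

We choose λ large, then s° large, then a thin collar. The symbol o(1) denotes quantities that become arbitrarily small, for fixed λ, through the last two choices.

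### Orbits on a supposed invariant circle

Suppose the collar contains an invariant circle. In the coordinates (x,v), T is a C¹ twist map preserving a finite measure of full support. Birkhoff's theorem [H, Ch. I] says that an invariant circle of such a map is a graph over x. So T preserves the order of points on its lift.

Let ω be the maximum of v on the circle. Proposition 2 gives G = O(ω^{5/2}), so v changes by O(ω^{3/2}) during O(1/ω) iterates. The orbit through the maximum makes a full turn in that time, and every other orbit interlaces with it. Hence v = ω(1 + o(1)) on the whole circle.

Put
$$K=\frac1{2\pi\lambda\omega},\qquad s_*=\frac{\log K}\lambda,\qquad M=\lfloor K/10\rfloor.$$
Index lifted orbits xₙ so that sₙ = S(xₙ) increases. This reverses time if a < 0. Let s₀ range from s_* to the next point of the orbit of s_*.

By order preservation, each xₙ then varies by at most ω. So Σ = x_M − 2x₀ + x₋M satisfies
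$$\operatorname{osc}\Sigma\le4\omega=\frac2{\pi\lambda K}.\tag{16}$$
We will contradict this.

We have |S′| = 2π + o(1) and S″ = o(1). Hence λK(sₙ₊₁ − sₙ) = 1 + o(1) and λK²Δ²sₙ = o(1). For |n| ≤ M, the phases pₙ = e^{λsₙ} therefore satisfy
$$\frac{p_n}K,\quad p_{n+1}-p_n,\quad K\Delta^2p_n\ =\ e^{n/K}+o(1).\tag{17}$$

Apply (6) with x̄ = xₙ, X = −1 and V = 1. Since εR′(σ) differs from τ(s̄ + εσ) by a quadratic polynomial,
$$\Delta^2x_n=\ell a\,\mathcal D_q[t\mapsto\tau(s_n+h_nt)]+O(\omega^{7/2}).\tag{18}$$
The coefficients are evaluated at κ(sₙ), and hₙ is the adjacent step of x divided by |ℓ|. The sequences κ(sₙ) and zₙ = λKhₙ equal 1 + o(1), and have total variation o(1) on |n| ≤ M.

Insert (18) and the series for τ into
$$\Sigma/M=\sum_{|n|<M}(1-|n|/M)\,\Delta^2x_n.$$
The error in (18) contributes o(K⁻²).

The terms with s_* + πj < s° + 2 have a sum that is bounded in C⁴[s_* − 1, s_* + 1] independently of K. Since 𝒟_q kills cubics, they contribute O(K⁻³).

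For every other j the cutoff equals 1, and Q^jK ≥ 1. The contribution of such a term is
$$(Q^jK)^{-5/2}\operatorname{Re}\sum_{|n|<M}(1-|n|/M)\,c_{j,n}\,\mathbf e(Q^jp_n),\tag{19}$$
where c_{j,n} = ℓa 𝒟_q f_j(· ; pₙ/K, zₙ) and
$$f_j(t;y,z)=(ye^{zt/K})^{-5/2}\,\mathbf e\big(Q^jKy(e^{zt/K}-1)\big).$$

### The terms j ≠ 0

From here on, implied constants depend only on μ.

For j ≥ 0, f_j and its first derivatives in (t,y,z) are O(Q^j). For j < 0, subtract from f_j its cubic Taylor polynomial in t. The remainder and its first derivatives are O(Q^{4j}). So the supremum and the total variation of n ↦ c_{j,n} are O(min(Q^j, Q^{4j})).

By (17) and van der Corput's estimate, all partial sums of **e**(Q^j pₙ) are O(K^{1/2}Q^{|j|/2}). Summation by parts bounds (19) by O(K⁻²Q^{−|j|}). In total, the terms j ≠ 0 contribute O(K⁻²/Q).

### The term j = 0

By (17), the sequence pₙ − n is convex on |n| ≤ M. It attains its minimum p_* at an index n_* = o(K).

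Fix a large t₀. By Kusmin–Landau and summation by parts, the indices with |n − n_*| > t₀√K contribute O(√K/t₀) to the sum in (19). For the remaining indices,
$$p_n-n=p_*+\frac{(n-n_*)^2}{2K}+o(1),\qquad(1-|n|/M)\,c_{0,n}=c+o(1).$$
Here c is the value of ℓa 𝒟_q**e** for the unit disc. By (5), c is real and nonzero, because q = ±μ ∉ ℤ.

These indices give √K times a Riemann sum for a truncation of the Fresnel integral ∫e^{πit²}dt = e^{iπ/4}. Since t₀ is arbitrary, we obtain
$$\Sigma=\frac M{K^2}\Big[c\cos\big(2\pi p_*+\tfrac\pi4\big)+O(1/Q)+o(1)\Big].$$

The minimum p_* depends continuously on s₀. When s₀ traverses its interval, the orbit shifts by one index, so p_* increases by exactly 1. The cosine therefore takes both values ±1.

For large λ this gives osc Σ ≥ |c|/(10K). Since c does not depend on λ, this contradicts (16) when λ is large enough. ∎

## 6. Proof of Theorem C

The ordinary billiard map is I_∞I₀, where I_∞(s,θ) = (s,−θ). We repeat §2 with 1/b = 0, q = 0 and a = 2/k. Lemma 1 is unchanged. The equations (8) become
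$$\phi_j+\phi_{j+1}=2\tau(s_j^+),\qquad s_{j+1}^-=s_j^+.$$
The vector **r** must now include the first derivatives of y − y_*, which costs one derivative. The computation of the linear term is unchanged, with B_j a point value.

For a C^{3,1/2} table, the C⁰ estimates of Proposition 2 therefore still hold. They are the only estimates from that proposition used in §5, and 𝒟₀**e** = −2 ≠ 0. So §5 gives the counterexample.

For a C^{4,α} table, take as model the arc whose curvature is the quadratic Taylor polynomial of κ. Then y − y_* = O(ε^{2+α}) in C^{4,α}, so **r** = O(ε^{2+α}) in C^{3,α}.

Lemma 1 and the implicit function argument give g = O(ε^{2+α}) and **σ** = **σ**⁰ + O(ε) in C^{3,α}. Hence νh = O(ν^{−α}) in C^{3,α}. Proposition 4 applies with β = α, h₀ = 0 and r = νh, for every large ν satisfying (1). Invariance, formula (2) and the caustics follow as at the end of §4. ∎

## 7. Proof of Theorem D

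The mechanism is the discontinuity caused by tangencies, which Berglund [B] points out for magnetic billiards.

Parametrize ∂Ω by the tangent angle t. The centre c(t) of D_t satisfies c′(t) = (ρ(t) − μ)e^{it}. Put
$$O=\{t:\rho(t)<\mu\},\qquad Z=\{t:\Omega\subset D_t\}.$$
The set O is open and nonempty. The set Z is closed, and it is not the whole circle because ρ_max > μ.

**The set O∖Z is nonempty.** Suppose O ⊂ Z, and let (t₁,t₂) be a component of the complement of Z. On it ρ ≥ μ. Since t₁ ∈ Z, the integral (4) with t = t₁ is nonpositive. This forces ρ = μ just after t₁. There D_t = D_{t₁}, so t ∈ Z, a contradiction.

**A transversal return.** Let t ∈ O∖Z. The circle ∂D_t lies outside Ω near the point of tangency, and it meets ∂Ω somewhere else. Let t′ be its first further intersection, moving counterclockwise along the circle.

Suppose this intersection is tangential. Then c(t′) = c(t), because D_t and Ω share interior points. Also ρ(t′) ≤ μ, because the circle arrives from outside. There are three possibilities.

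1. ρ(t′) = μ. The critical values of the C¹ curve c have zero length, and c is an immersion on O. So this occurs for a null set of t.
2. ρ(t′) < μ and t′ ≠ t + π. Then (t,t′) is a transversal self-intersection of c. There are at most countably many of these.
3. ρ(t′) < μ and t′ = t + π. The derivative of c(t) − c(t+π) is (ρ(t) + ρ(t+π) − 2μ)e^{it} ≠ 0. So such t are isolated.

Since O∖Z is open and nonempty, it contains some t whose first further intersection is transversal.

**Conclusion.** Start a chord at this point with angle θ → 0. Its Larmor circle converges to ∂D_t. Formula (3) holds locally, with remainder o(θ) for a C² boundary. Since κ > b here, it shows that the second nearby intersection lies behind the exit point.

The particle therefore follows the circle up to the transversal crossing, and its re-entry angle tends to a positive limit. So for small θ₀, every point of this vertical segment with 0 < θ < θ₀ is mapped outside {θ < θ₀}. Every noncontractible curve in {0 < θ < θ₀} meets the segment, so none is invariant. ∎
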